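\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage{array}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\R}{\mathbb{R}}

\title[A short proof of Goel's bound]{A short proof of Goel's (2026) bound:\\
the Nagata--Higman index is at most $n^2-2$,\\ and in fact less than $4n^2/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16R10; Secondary 16N40, 16R30, 20C30}
\keywords{Nagata--Higman theorem, nil algebras, Jucys--Murphy elements, matrix invariants}

\begin{document}

\begin{abstract}
In characteristic zero, the identity $x^n=0$ forces all sufficiently long products in an associative algebra to vanish; the
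Nagata--Higman index $d(n)$ is the length required. Goel recently lowered Razmyslov's bound $d(n)\le n^2$ to $d(n)\le n^2-2$ for
$n\ge3$. We give a short proof of this theorem. It compares the Euclidean norms of two elements of the group algebra of a
symmetric group, and from representation theory it needs only the branching rule and the eigenvalues of a Jucys--Murphy element.
A weighted form of the same comparison gives $d(n)<4n^2/5$ for $n\ge2$; in particular, $d(5)\le19$ and $d(6)\le28$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a field $F$ of characteristic zero. Algebras over $F$ are associative and need not have a unit. The \emph{Nagata--Higman
index} $d(n)$ is the smallest $m$ for which the identity $x^n=0$ implies the identity $x_1\cdots x_m=0$ in $F$-algebras.
Razmyslov's bound $d(n)\le n^2$ \cite{Ra74} was recently improved by Goel \cite{Go26} to $d(n)\le n^2-2$ for $n\ge3$. Our main
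purpose is to give a simpler proof of Goel's theorem. With one more page, the method also lowers the coefficient of $n^2$. The
following table and list set our results beside the earlier ones.

\begin{center}
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|>{\raggedright\arraybackslash}p{0.44\textwidth}|>{\raggedright\arraybackslash}p{0.45\textwidth}|}
\hline
\textbf{This paper} & \textbf{Earlier work}\\
\hline
$d(n)\le n^2-2$ for $n\ge3$, by comparing two norms (Theorem~\ref{thm:A}) &
the same bound, by a commutant computation and the characters of the alternating group \cite{Go26}\\
\hline
$d(n)<4n^2/5$ for $n\ge2$ (Theorem~\ref{thm:B}) & $d(n)\le n^2-2$ for $n\ge3$ \cite{Go26}\\
\hline
$d(5)\le19$ and $d(6)\le28$ & $d(5)\le21$ \cite{Hi56,VL93} and $d(6)\le34$ \cite{Go26}\\
\hline
\end{tabular}
\end{center}

\begin{itemize}[leftmargin=*]
\item \emph{Theorem~\ref{thm:A}: Goel's bound.} The complete proof consists of Sections~\ref{sec:criterion} and~\ref{sec:A}.
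Its new step is Lemma~\ref{lem:gap}, which is elementary.
\item \emph{Theorem~\ref{thm:B}: the bound $4n^2/5$.} For $n\ge5$ this is better than every bound known to us. It is proved in
Section~\ref{sec:B}, which a reader interested only in Goel's bound can skip.
\item \emph{Corollary~\ref{cor:invariants}: matrix invariants.} The bound $4n^2/5$ carries over to the degrees of generators of
the invariants of $n\times n$ matrices.
\end{itemize}

\subsection{The Nagata--Higman theorem}
That $d(n)$ is finite was shown by Dubnov and Ivanov \cite{DI43}, and again by Nagata \cite{Na52} and Higman \cite{Hi56}. Its
size matters in invariant theory because of a theorem of Procesi \cite[Thm.~3.3]{Pr76} (see also \cite{Fo86}): the polynomial
functions of a tuple of complex $n\times n$ matrices that are invariant under simultaneous conjugation are generated by the
traces of the products of at most $d(n)$ of these matrices, repetitions being allowed.

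\subsection{Bounds and known values}
Kuzmin \cite{Ku75} showed that $d(n)\ge n(n+1)/2$, and his conjecture is that this is the true value. It is so for $n\le4$, the
case $n=4$ being a computation of Vaughan-Lee \cite{VL93}; see the survey \cite{Dr05}. From $d(4)=10$ and Higman's inequality
$d(n)\le2d(n-1)+1$ \cite{Hi56} one gets $d(5)\le21$.

The closest work to ours is \cite{Go26}. It starts from a criterion of Formanek \cite[Thm.~5]{Fo90}, which grew out of
Razmyslov's argument, and studies one irreducible representation of $S_{n^2-1}$. There, Fourier inversion turns the problem into a
system of anticommutation relations. The system is solved by means of Young's seminormal form, Burnside's theorem and an
intertwiner with the sign twist, and its solution is then excluded by Frobenius' theorem on the characters of the alternating
group. We keep the starting point and need none of the later steps. An expanded version of \cite{Go26} is announced in that
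paper; we have not seen it, and our comparisons are with the arXiv version.

\subsection{Results}
\begin{mainthm}[Goel {\cite[Thm.~2]{Go26}}]\label{thm:A}
If $n\ge3$, then $d(n)\le n^2-2$.
\end{mainthm}

\begin{mainthm}\label{thm:B}
If $n\ge2$, then $d(n)<4n^2/5$.
\end{mainthm}

Since $4n^2/5<n^2-1$ for $n\ge3$, the second theorem contains the first. We prove Theorem~\ref{thm:A} on its own because the
direct argument is shorter.

\begin{corollary}\label{cor:invariants}
Let $n\ge2$. The conjugation invariants of any finite number of complex $n\times n$ matrices are generated by traces of products
with fewer than $4n^2/5$ factors.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:B} with Procesi's theorem stated above.
\end{proof}

\subsection{Outline of the proofs}
A nonzero product of $N-1$ elements in an algebra with $x^n=0$ yields a nonzero combination $f\in\R[S_N]$ of $N$-cycles that
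involves only Young diagrams inside the $n\times n$ box (Proposition~\ref{prop:criterion}). We multiply $f$ by the \emph{star
elements} $X_j:=\sum_{i\ne j}(i\,j)$ and estimate the Euclidean norm of $X_jf$ in two ways.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The case $N=n^2-1$ (Theorem~\ref{thm:A}). The condition on diagrams gives $\|X_jf\|=\|f\|$. But every coefficient of $f$
reappears in $X_jf$ at an $(N-1)$-cycle, so all the other coefficients of $X_jf$ are zero. Those at permutations with a
$2$-cycle show that $f$ is alternating, and those at permutations with a $3$-cycle then show that $3f=0$.
\item General $N$ (Theorem~\ref{thm:B}). The condition on diagrams shows that the mean over $j$ of $\|X_jf\|^2/\|f\|^2$ is at
most $n^2-N$. An identity valid for all combinations of $N$-cycles shows that it exceeds $N/4$.
\end{enumerate}

Proposition~\ref{prop:criterion} is one direction of Formanek's criterion, and our proof is a condensed, dual form of that of
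\cite[Prop.~2.1]{Go26}. The use of the star elements in this problem, and the observation that they act as involutions when
$N=n^2-1$, are also from \cite[\S4.3]{Go26}. The upper bound in (ii) compares the second and fourth moments of a Jucys--Murphy
element; studying a diagram through these moments is an idea of Biane \cite{Bi98}, building on Kerov's transition measure. What
we add is the use of norms, and the two lower bounds, Lemmas~\ref{lem:gap} and~\ref{lem:lower}.

\section{Formanek's criterion}\label{sec:criterion}

\subsection{Setting and standard facts}
Whatever the field $F$, our representations are real. Every $\R[S_N]$-module is a direct sum of irreducible modules $S^\lambda$,
indexed by the Young diagrams $\lambda$ with $N$ cells; a single row gives the trivial module, and a single column gives the sign
module. The cell in row $i$ and column $j$ has \emph{content} $j-i$. Two further facts will be used.

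\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F1} \emph{Polarization.} If $x^n=0$ holds in an algebra, then for all its elements $y_1,\dots,y_n$,
\[
\sum_{\pi\in S_n}y_{\pi(1)}\cdots y_{\pi(n)}=\sum_{I\subseteq\{1,\dots,n\}}(-1)^{n-|I|}\Bigl(\sum_{i\in I}y_i\Bigr)^n=0,
\]
the first equality being inclusion--exclusion.

\item\label{F2} \emph{Branching rule, with contents} \cite[Thm.~9.2]{Ja78}, \cite{Ju74,Mu81,OV96}. As an $S_{N-1}$-module,
$S^\lambda$ is the direct sum of the modules $S^{\lambda-a}$, where $a$ runs over the cells whose deletion leaves a diagram
$\lambda-a$. The Jucys--Murphy element $\sum_{i<N}(i\,N)$ acts on the summand $S^{\lambda-a}$ as multiplication by the content
of $a$.
\end{enumerate}

\subsection{Notation}
Let $[N]:=\{1,\dots,N\}$. In a product of permutations the right factor acts first. If $w=i_1\cdots i_k$ is a word with distinct
letters from $[N]$, then $(w)$ is the cycle $i_1\mapsto\dots\mapsto i_k\mapsto i_1$. For $f\in\R[S_N]$, the coefficient of
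$\sigma$ is written $f(\sigma)$, so that $(\pi f)(\sigma)=f(\pi^{-1}\sigma)$. We give $\R[S_N]$ the inner product with
$\|f\|^2=\sum_\sigma f(\sigma)^2$. Left multiplication by a transposition is an orthogonal involution, so left multiplication by
a sum of transpositions is self-adjoint.

As in \cite{Go26}, $C_N\subseteq\R[S_N]$ denotes the span of the $N$-cycles. The sum of all left submodules of $\R[S_N]$
isomorphic to some $S^\lambda$ with $\lambda$ inside the $n\times n$ box is denoted by $B_n$.

\subsection{The criterion}
\begin{proposition}[Formanek's criterion, one direction]\label{prop:criterion}
Let $N>n\ge1$. If $C_N\cap B_n=0$, then $d(n)\le N-1$.
\end{proposition}

\begin{proof}
Suppose that an $F$-algebra $R$ with the identity $x^n=0$ has elements with $x_1\cdots x_{N-1}\ne0$. Choose a $\mathbb Q$-linear
map $\varphi\colon R\to\mathbb Q$ that is nonzero on this product. For a word $w=i_1\cdots i_k$ put
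$x_w:=x_{i_1}\cdots x_{i_k}$, and define
\[
f:=\sum_w\varphi(x_w)\,(N\,w),
\]
where $w$ runs over the orderings of $[N-1]$. Then $0\ne f\in C_N$. We show that $f\in B_n$.

Let $K\subseteq[N]$ have $n+1$ points. We claim that the coefficients of $f$ add up to zero on every coset $\Sym(K)\sigma$. This
is clear if the coset contains no $N$-cycle, so let $\sigma$ be an $N$-cycle. Cut it just before each point of $K$, to get
$\sigma=(w_0w_1\cdots w_n)$ with nonempty words $w_i$, numbered so that $w_0=q\,N\,p$ contains $N$. The coset consists of the
permutations under which every point outside $K$ has the same predecessor as under $\sigma$. Its $N$-cycles are therefore the
$n!$ cycles $(w_0w_{\pi(1)}\cdots w_{\pi(n)})$ with $\pi\in S_n$. By \ref{F1}, their coefficients add up to
\[
\varphi\Bigl(x_p\sum_{\pi\in S_n}x_{w_{\pi(1)}}\cdots x_{w_{\pi(n)}}\,x_q\Bigr)=0,
\]
where $x_p$ or $x_q$ is omitted if the word is empty.

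The claim says that $E_K^+f=0$ for $E_K^+:=\sum_{\pi\in\Sym(K)}\pi$. All $N$-cycles have the same sign, so also $E_K^-f=0$ for
$E_K^-:=\sum_{\pi\in\Sym(K)}\sgn(\pi)\pi$. Since $E^\pm_K\sigma=\sigma E^\pm_{\sigma^{-1}(K)}$ for all $\sigma\in S_N$, the
elements $E^\pm_{[n+1]}$ annihilate the whole module $\R[S_N]f$. Hence this module contains neither the trivial nor the sign
module of $S_{n+1}$. By repeated use of \ref{F2}, it contains no $S^\lambda$ in which $\lambda$ has a row or a column of length
greater than $n$. Thus $f\in B_n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

Recall that $X_j=\sum_{i\ne j}(i\,j)\in\R[S_N]$ for $j\in[N]$.

\begin{lemma}[some star element increases the norm]\label{lem:gap}
Let $N\ge4$ and $f\in C_N$. If $\|X_jf\|\le\|f\|$ for every $j\in[N]$, then $f=0$.
\end{lemma}

\begin{proof}
Write $f[w]$ for the coefficient of the cycle $(w)$ in $f$. Let $\tau=(j\,u)(v)$ be a permutation with exactly two cycles, fixed
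points included; the word $u$ may be empty. If $i$ is a letter of $u$, then $(i\,j)\tau$ still has the cycle $(v)$, so it is not
an $N$-cycle. If $i$ is a letter of $v$, then $(i\,j)\tau=(j\,u\,v')$, where $v'$ is the rotation of $v$ that begins with $i$.
Hence
\begin{equation}\label{eq:rot}
(X_jf)\bigl((j\,u)(v)\bigr)=\sum_{v'\text{ a rotation of }v}f[j\,u\,v'].
\end{equation}
We use this for words $v$ of length one, two and three.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Fix $j$. When $v$ is a single letter $r$, the right side of \eqref{eq:rot} is $f[j\,u\,r]$. Every $N$-cycle has the form
$(j\,u\,r)$ in exactly one way, and the corresponding permutations $(j\,u)(r)$ are distinct. These permutations therefore
contribute $\|f\|^2$ to $\|X_jf\|^2$. By the hypothesis, all other coefficients of $X_jf$ vanish. So \eqref{eq:rot} is zero for
every $j$ whenever $v$ has at least two letters.
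\item Taking $v=rs$ gives $f[j\,u\,rs]=-f[j\,u\,sr]$. A cycle can be written so that any two given neighbouring letters come
last. Thus exchanging two neighbouring letters of an $N$-cycle changes the sign of its coefficient.
\item As $N\ge4$, any $N$-cycle can be written as $(j\,u\,rst)$. Taking $v=rst$ gives
\[
f[j\,u\,rst]+f[j\,u\,str]+f[j\,u\,trs]=0.
\]
Each term comes from the preceding one by two exchanges of neighbours, so the three terms are equal by (b). Hence they are
zero.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $N=n^2-1\ge8$. Just one diagram with $N$ cells lies inside the box, namely $\nu=(n,\dots,n,n-1)$. The cells that can be
deleted from $\nu$ are $(n-1,n)$ and $(n,n-1)$, with contents $1$ and $-1$. By \ref{F2}, $X_N^2$ acts as the identity on $S^\nu$,
and hence on $B_n$. So does each $X_j^2$, because $X_j$ is conjugate to $X_N$. For $f\in C_N\cap B_n$ we obtain
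\[
\|X_jf\|^2=\langle X_j^2f,f\rangle=\|f\|^2\qquad(j\in[N]),
\]
and so $f=0$ by Lemma~\ref{lem:gap}. Proposition~\ref{prop:criterion} now gives $d(n)\le N-1=n^2-2$.
\end{proof}

\begin{remark}[why $n=2$ is excluded]
For $n=2$ we have $N=3$, which leaves no room for step (c). The alternating element $f=(1\,2\,3)-(1\,3\,2)$ satisfies
$\|X_jf\|=\|f\|$ for all $j$; for instance, $X_3f=(1\,3)-(2\,3)$. This agrees with the value $d(2)=3$.
\end{remark}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

Now let $N\ge2$ be arbitrary. We bound $Q(f):=\sum_{j=1}^N\|X_jf\|^2$ from above on $B_n$ and from below on $C_N$.

\subsection{The upper bound}
\begin{lemma}[diagrams inside the box]\label{lem:upper}
If $f\in B_n$, then $Q(f)\le N(n^2-N)\|f\|^2$.
\end{lemma}

\begin{proof}
Regard $f$ as an element of $\R[S_{N+1}]$, and put $t_j:=(j\;N{+}1)$ and $J:=t_1+\dots+t_N$. By \ref{F2}, $\R[S_{N+1}]$ is a
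direct sum of irreducible $S_N$-modules $S^\lambda$, on each of which $J$ acts by the content of a cell that can be added to
$\lambda$. The projections onto these summands are $S_N$-linear, so $f$ has nonzero components only where $\lambda$ lies inside
the box. A cell added to such a $\lambda$ lies in the first $n+1$ rows and columns, so its content has absolute value at most
$n$. Thus $f$ is a sum of eigenvectors of the self-adjoint operator $J$ with eigenvalues in $[-n,n]$, and therefore
$\|J^2f\|^2\le n^2\|Jf\|^2$.

For $i\ne j$ we have $t_it_j=t_j\,(i\,j)$, so
\[
Jf=\sum_jt_jf,\qquad J^2f=Nf+\sum_jt_jX_jf.
\]
The cosets $S_N,t_1S_N,\dots,t_NS_N$ are disjoint, so in each of these two expressions the terms are orthogonal. The inequality
above becomes $N^2\|f\|^2+Q(f)\le n^2N\|f\|^2$.
\end{proof}

\subsection{The lower bound}
Let $\ell_j(\tau)$ be the length of the cycle of $\tau$ through $j$. Weighting the squared coefficients of $X_jf$ by a suitable
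affine function of $\ell_j$ makes all cross terms cancel.

\begin{lemma}[a weighted sum of squares]\label{lem:lower}
Every $f\in C_N$ satisfies
\begin{equation}\label{eq:weighted}
\sum_{j=1}^N\sum_{\tau\in S_N}\bigl(3\ell_j(\tau)-N\bigr)\,\bigl((X_jf)(\tau)\bigr)^2=\frac{N^2(N-1)}2\,\|f\|^2 .
\end{equation}
Consequently, $Q(f)>\frac14N^2\|f\|^2$ if $f\ne0$.
\end{lemma}

\begin{proof}
For an $N$-cycle $\sigma$ and $i\ne j$, let $\delta_\sigma(j,i)\in[N-1]$ be the number of steps from $j$ to $i$ along $\sigma$.
If $\sigma=(j\,u\,i\,v)$, then $(i\,j)\sigma=(j\,u)(i\,v)$, so $\ell_j((i\,j)\sigma)=\delta_\sigma(j,i)$. Expand
\[
\bigl((X_jf)(\tau)\bigr)^2=\sum_{i,k\ne j}f\bigl((i\,j)\tau\bigr)\,f\bigl((k\,j)\tau\bigr)
\]
and substitute $\sigma=(i\,j)\tau$. The left side of \eqref{eq:weighted} becomes
\[
\sum_{\sigma\text{ an $N$-cycle}}\ \sum_j\ \sum_{i,k\ne j}\bigl(3\delta_\sigma(j,i)-N\bigr)\,f(\sigma)\,
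f\bigl((k\,j)(i\,j)\sigma\bigr).
\]
The terms with $k=i$ add up to $\|f\|^2\,N\sum_{\ell=1}^{N-1}(3\ell-N)$, which is the right side of \eqref{eq:weighted}.

Now fix $\sigma$ and let $k\ne i$. Then $(k\,j)(i\,j)=(j\,i\,k)$. In the notation above, $(j\,i\,k)\sigma=(k\,j)(j\,u)(i\,v)$ is
an $N$-cycle only if $k$ is a letter of $v$, that is, only if $j,i,k$ occur in this cyclic order along $\sigma$. Such triples
fall into classes $\{(j,i,k),(i,k,j),(k,j,i)\}$. The members of a class define the same $3$-cycle, so they carry the same product
$f(\sigma)f((j\,i\,k)\sigma)$. Their weights add up to
\[
3\bigl(\delta_\sigma(j,i)+\delta_\sigma(i,k)+\delta_\sigma(k,j)\bigr)-3N=0,
\]
because the three arcs together go once around $\sigma$. This proves \eqref{eq:weighted}.

Finally, $X_jf$ is supported on permutations $\tau$ with two cycles, and for these $3\ell_j(\tau)-N\le2N-3$. For $f\ne0$ it
follows that
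\[
Q(f)\ge\frac{N^2(N-1)}{4N-6}\,\|f\|^2>\frac{N^2}4\,\|f\|^2.\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $N:=\lceil4n^2/5\rceil$; then $N>n$, since $n\ge2$. If $C_N\cap B_n$ contained a nonzero element,
Lemmas~\ref{lem:upper} and~\ref{lem:lower} would give $N/4<n^2-N$, that is, $N<4n^2/5$. So $C_N\cap B_n=0$, and
$d(n)\le N-1<4n^2/5$ by Proposition~\ref{prop:criterion}.
\end{proof}

\begin{thebibliography}{Mu81}

\bibitem[Bi98]{Bi98} P.~Biane, \emph{Representations of symmetric groups and free probability}, Adv. Math. \textbf{138} (1998),
126--181.

\bibitem[Dr05]{Dr05} V.~Drensky, \emph{Computing with matrix invariants}, arXiv:math/0506614.

\bibitem[DI43]{DI43} J.~Dubnov and V.~Ivanov, \emph{Sur l'abaissement du degr\'e des polyn\^omes en affineurs}, C. R. (Doklady)
Acad. Sci. URSS \textbf{41} (1943), 95--98.

\bibitem[Fo86]{Fo86} E.~Formanek, \emph{Generating the ring of matrix invariants}, in: Ring Theory (Antwerp, 1985), Lecture Notes
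in Math. 1197, Springer, 1986, 73--82.

\bibitem[Fo90]{Fo90} E.~Formanek, \emph{The Nagata--Higman theorem}, Acta Appl. Math. \textbf{21} (1990), 185--192.

\bibitem[Go26]{Go26} D.~Goel, \emph{Improving Razmyslov's (1974) bound: the Nagata--Higman index is at most $n^2-2$ for
$n\ge3$}, arXiv:2611.26641 (2026).

\bibitem[Hi56]{Hi56} G.~Higman, \emph{On a conjecture of Nagata}, Proc. Cambridge Philos. Soc. \textbf{52} (1956), 1--4.

\bibitem[Ja78]{Ja78} G.~D.~James, \emph{The Representation Theory of the Symmetric Groups}, Lecture Notes in Math. 682, Springer,
1978.

\bibitem[Ju74]{Ju74} A.-A.~A.~Jucys, \emph{Symmetric polynomials and the center of the symmetric group ring}, Rep. Math. Phys.
\textbf{5} (1974), 107--112.

\bibitem[Ku75]{Ku75} E.~N.~Kuzmin, \emph{On the Nagata--Higman theorem} (Russian), in: Mathematical Structures, Computational
Mathematics, Mathematical Modelling, Sofia, 1975, 101--107.

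\bibitem[Mu81]{Mu81} G.~E.~Murphy, \emph{A new construction of Young's seminormal representation of the symmetric groups},
J. Algebra \textbf{69} (1981), 287--297.

\bibitem[Na52]{Na52} M.~Nagata, \emph{On the nilpotency of nil-algebras}, J. Math. Soc. Japan \textbf{4} (1952), 296--301.

\bibitem[OV96]{OV96} A.~Okounkov and A.~Vershik, \emph{A new approach to representation theory of symmetric groups}, Selecta
Math. (N.S.) \textbf{2} (1996), 581--605.

\bibitem[Pr76]{Pr76} C.~Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. \textbf{19} (1976), 306--381.

\bibitem[Ra74]{Ra74} Yu.~P.~Razmyslov, \emph{Trace identities of full matrix algebras over a field of characteristic zero}
(Russian), Izv. Akad. Nauk SSSR Ser. Mat. \textbf{38} (1974), 723--756.

\bibitem[VL93]{VL93} M.~R.~Vaughan-Lee, \emph{An algorithm for computing graded algebras}, J. Symbolic Comput. \textbf{16}
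(1993), 345--354.

\end{thebibliography}

\end{document}
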